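\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}\newcommand{\FF}{\mathbb{F}}\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Dc}{\mathcal{D}}\newcommand{\Uc}{\mathcal{U}}\newcommand{\Xc}{\mathcal{X}}
\newcommand{\E}{\mathbf{E}}\renewcommand{\H}{\mathbf{H}}\newcommand{\D}{\mathbf{D}}
\newcommand{\n}{\mathbf{n}}\newcommand{\w}{\mathbf{w}}\newcommand{\h}{\mathbf{h}}
\newcommand{\y}{\mathbf{y}}\newcommand{\z}{\mathbf{z}}
\newcommand{\ii}{\mathrm{i}}\newcommand{\ee}{\mathrm{e}}
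\newcommand{\ve}{\varepsilon}\newcommand{\ep}{\epsilon}\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}\newcommand{\pa}{\partial}\newcommand{\de}{\delta}
\newcommand{\se}{\sigma_{\mathrm e}}\newcommand{\Se}{\Sigma_{\mathrm e}}
\newcommand{\Tan}{\mathrm{tan}}\newcommand{\Weak}{\rightharpoonup}
\newcommand{\Hcon}{\xrightarrow{\mathrm H}}
\DeclareMathOperator{\curl}{curl}\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ran}{ran}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Homogenization of Maxwell spectra for arbitrary m-dissipative boundary conditions, and two-phase cavities with infinite quality factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectra of non-Hermitian Maxwell operators are studied under the H-convergence of material parameters, for an arbitrary m-dissipative boundary condition. We prove that eigenvalues converge in both directions, together with algebraic multiplicities and root subspaces, outside the union of the essential spectra of all feasible structures. We show that this exceptional set cannot be reduced. The boundary conditions that give a compact resolvent are characterized. They include Leontovich conditions with a sectorial coefficient $a$ such that $a,1/a\in L^2$, and the exponent $2$ for $1/a$ is sharp. As an application, we show that relaxation does not change the optimal values in eigenvalue optimization. We also prove that any two isotropic dielectrics with different permittivities form a measurable structure with a compactly supported eigenfield, that is, a cavity with $Q=\infty$.
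\end{abstract}

\noindent MSC-classes: 78M40, 35Q61, 47B44, 49R05, 35B60

\tableofcontents

\section{Introduction}

The subject of this paper is the eigenproblem
\begin{equation}\label{e:EP}
\ii\curl\H=\om\ve\E,\qquad -\ii\curl\E=\om\mu\H
\end{equation}
in a bounded Lipschitz domain $\Om\subset\RR^3$. An m-dissipative boundary condition is fixed, while the material parameters $\ve$ and $\mu$ vary. This is a model of a leaky optical cavity, and one wants to design it so that the quality factor $Q=-|\re\om|/(2\im\om)$ is large. Sequences of designs are compact with respect to the H-convergence of Murat \& Tartar \cite{MT78}, so one needs to know how the spectrum behaves under this convergence.

Eller \& Karabash \cite{EK24} considered the boundary conditions
\begin{equation}\label{e:Z}
\n\times\E=Z\H_\Tan,\qquad Z\text{ bounded and accretive in }L^2_t(\pa\Om),\quad \|\mathbf v\|^2\lesssim|(Z\mathbf v,\mathbf v)| .
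\end{equation}
They proved that the nonzero spectrum is then discrete. Their main result \cite[Theorem 2.4]{EK24} says that a limit of nonzero eigenvalues of H-convergent structures is an eigenvalue of the homogenized structure, and that normalized eigenfields converge weakly, along a subsequence, to a normalized eigenfield. Three questions remain after that work.
\begin{itemize}
\item[(A)] The theorem goes in one direction. Is every homogenized eigenvalue approximated, and are algebraic multiplicities preserved? Without this, one does not know that actual composites come close to an optimizer of the relaxed problem.
\item[(B)] What happens for the other m-dissipative boundary conditions, which were parametrized in \cite{EK22}? Which of them lead to a discrete spectrum is stated as an open problem in \cite[Section 1]{EK24}.
\item[(C)] Can a composite of two isotropic dielectrics have a real eigenvalue $\om\ne0$, so that $Q=\infty$, when the whole boundary is absorbing? This is asked for the relaxed family in \cite[Example 2.2 and Section 5.2]{EK24}.
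\end{itemize}

We answer (A) with no restriction on the m-dissipative boundary condition. Spectra converge with multiplicities outside the union $\Se$ of the essential spectra of all feasible structures (Theorem \ref{t:main}). The possible limits of spectral points are exactly the points of $\Se$ and of the homogenized spectrum (Theorem \ref{t:opt}). Thus the discreteness of the nonzero spectra, which is plainly necessary for convergence with finite multiplicities, is also sufficient. For general boundary conditions, the conclusion of \cite[Theorem 2.4]{EK24} is false (Example \ref{x:Krein}).

Concerning (B), Theorem \ref{t:trace} describes all boundary conditions with compact resolvent, and Theorem \ref{t:Leo} treats degenerate and unbounded impedance coefficients. The answer to (C) is positive for every contrast, even in the unrelaxed family (Theorem \ref{t:Q}).

Let us indicate the closest earlier work. Weak convergence of Maxwell solution operators under H-convergence is known; see \cite{W18,BFSW24}, where the spatial operator is skew-selfadjoint and satisfies a compactness assumption. Our passage from resolvents to multiplicities follows the scheme of regular convergence of Stummel and Vainikko \cite{S70,V76}; cf.\ \cite{OSY92}. The confinement of spectral pollution to a limiting essential spectrum is an idea known from \cite{B18} and, for domain truncation in Maxwell systems, from \cite{BFMT23}. Here this set is identified by gluing coefficients in boundary layers. Theorem \ref{t:trace} is a Maxwell counterpart of the acoustic criterion of Karabash \cite{K25}; for compactness with $L^2$-traces, see \cite{PS22}.

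Unique continuation for \eqref{e:EP} holds for piecewise Lipschitz coefficients \cite{BCT12}. Demchenko \cite{D12}, following Filonov \cite{F01}, showed that it can fail for anisotropic H\"older coefficients. Our construction takes the exchange of modes on a torus from Pli\'s and Miller \cite{P63,M74}. It then passes to two isotropic phases by convex integration, in the manner of \cite{MS03,AFS08,DS09}. A related nonuniqueness result for the Calder\'on problem with measurable scalar conductivities is given in the preprint \cite{O26}.

\textbf{Notation.} By $(\cdot,\cdot)$ and $\|\cdot\|$ we denote $L^2$-products and $L^2$-norms, and by $\Weak$ weak convergence. The outer unit normal is $\n$, $\H_\Tan=(\n\times\H)\times\n$, and $L^2_t(\pa\Om)$ is the space of tangential $L^2$-fields. On pairs of fields, $\nabla$, $\Div$, and $\curl$ act componentwise. We write $H^{-1}$ for $H^{-1}(\Om)$ and $H^{-1/2}$ for $H^{-1/2}(\pa\Om,\CC^3)$.

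\section{Settings and main results}

\subsection{Maxwell operators and boundary conditions}

Let $X=L^2(\Om,\CC^3)^2$ and $0<\alpha\le\beta$. Denote by $\BB$ the set of all $B=\operatorname{diag}(\ve,\mu)$, where $\ve,\mu$ are measurable real symmetric matrix-functions with $\alpha I\le\ve,\mu\le\beta I$ a.e. The energy space $X_B$ is $X$ with the product $(u,v)_B=(Bu,v)$. We write $B_n\Hcon B_\infty$ if both $\ve_n$ and $\mu_n$ H-converge to the corresponding limits.

The expression $\{\E,\H\}\mapsto\{\ii\curl\H,-\ii\curl\E\}$ defines in $X$ a symmetric operator $A_{\min}$ on $H_0(\curl,\Om)^2$ and its adjoint $A_{\max}$ on $H(\curl,\Om)^2$. A \emph{boundary condition} is a subspace $\Dc$ lying between these two domains. We equip it with the graph norm and put $A=A_{\max}|_\Dc$. Throughout, $\Dc$ is fixed and \emph{m-dissipative}, which means that $\im(Au,u)\le0$ on $\Dc$ and $\ran(A-\ii)=X$. Note that $A_{\min}\subseteq A^*\subseteq A_{\max}$. For each $B\in\BB$, the operator $M^B=B^{-1}A$ associated with \eqref{e:EP} is m-dissipative in $X_B$.

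The essential spectrum $\se(T)$ is understood as the set of $\om$ for which $T-\om$ is not Fredholm. One always has $0\in\se(M^B)$, since $\ker A$ contains $\nabla H^1_0(\Om)^2$.

\subsection{Convergence of spectra and the exceptional set}

A nonempty family $\FF\subseteq\BB$ is called \emph{decomposable} if $\sum_j\chi_{L_j}B_j\in\FF$ for all $B_j\in\FF$ and every countable measurable partition $\{L_j\}$ of $\Om$. Examples are $\BB$ itself and any family defined by pointwise constraints. We put
\[
\Se=\Se[\FF]:=\bigcup_{B\in\FF}\se(M^B).
\]

Suppose $B_n\Hcon B_\infty$. For $n\le\infty$ we write $M_n$, $(\cdot,\cdot)_n$, $\|\cdot\|_n$ for the objects associated with $B_n$. For $v\in X$, define the corrector
\begin{equation}\label{e:J}
J_nv=v+\nabla\varphi_n,\qquad \varphi_n\in H^1_0(\Om)^2,\qquad \Div(B_nJ_nv)=\Div(B_\infty v).
\end{equation}
The notation $v_n\Rightarrow v$ means $\|v_n-J_nv\|\to0$. By Lemma \ref{l:cor} below, it implies $v_n\Weak v$ and $\|v_n\|_n\to\|v\|_\infty$, where $\|\cdot\|_\infty$ is the energy norm for $B_\infty$.

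\begin{theorem}[convergence of spectra]\label{t:main}
Let $\Dc$ be any m-dissipative boundary condition and let $\FF$ be decomposable. Then $\Se$ is closed. If $B_n,B_\infty\in\FF$ and $B_n\Hcon B_\infty$, the following statements hold.
\begin{itemize}
\item[(i)] If $M_nu_n=\om_nu_n$, $\|u_n\|_n=1$, and $\om_n\to\om\notin\Se$, then $u_n\Rightarrow u$ along a subsequence, where $M_\infty u=\om u$ and $\|u\|_\infty=1$.
\item[(ii)] Let $K\subset\rho(M_\infty)\setminus\Se$ be compact. For large $n$, one has $K\subset\rho(M_n)$, and the resolvents are bounded uniformly in $n$ and $\om\in K$. Moreover, $(M_n-\om)^{-1}J_nv\Rightarrow(M_\infty-\om)^{-1}v$ for all $\om\in K$ and $v\in X$.
\item[(iii)] Let $G\subset\CC\setminus\Se$ be a closed disc with center $\om_0$ such that $G\cap\sigma(M_\infty)=\{\om_0\}$. Then $\om_0$ is an eigenvalue of a finite algebraic multiplicity $m$. For large $n$, the set $G\cap\sigma(M_n)$ consists of exactly $m$ eigenvalues, counted with algebraic multiplicities, and they converge to $\om_0$. The corresponding Riesz projections satisfy $\Pi_nJ_nv\Rightarrow\Pi_\infty v$ for all $v\in X$, and $\Pi_nJ_n$ maps $\ran\Pi_\infty$ onto $\ran\Pi_n$ for large $n$.
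\end{itemize}
\end{theorem}

\begin{theorem}[optimality of the exceptional set]\label{t:opt}
Let $\FF$ be decomposable and $B_\infty\in\FF$.
\begin{itemize}
\item[(i)] For each $\om\in\Se$ there are $B_n\in\FF$ such that $B_n\Hcon B_\infty$ and $\om\in\se(M_n)$ for all $n$. Consequently,
\[
\bigl\{\lim\om_n:\ \om_n\in\sigma(M^{B_n}),\ B_n\in\FF,\ B_n\Hcon B_\infty\bigr\}=\sigma(M_\infty)\cup\Se .
\]
\item[(ii)] If $A=A^*$, each $\om\in\Se\setminus\sigma(M_\infty)$ is a limit of isolated eigenvalues of finite multiplicity of $M_n$, for a suitable sequence $B_n\Hcon B_\infty$ in $\FF$. In this case
$\Se[\BB]=\{\lambda/t:\lambda\in\se(A),\ \alpha\le t\le\beta\}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:iff}
For a decomposable family $\FF$, the following are equivalent:
\begin{itemize}
\item[(a)] the nonzero spectrum of $M^B$ is discrete for every $B\in\FF$;
\item[(b)] $\Se[\FF]=\{0\}$;
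\item[(c)] whenever $B_n\Hcon B_\infty$ in $\FF$, every $\om_0\ne0$ has a finite algebraic multiplicity $m\ge0$ for $M_\infty$, and in each small disc centered at $\om_0$ the spectrum of $M_n$ consists, for large $n$, of eigenvalues of total algebraic multiplicity $m$.
\end{itemize}
\end{corollary}

\begin{ex}[spurious eigenvalues]\label{x:Krein}
Let $\alpha<\beta$. We use an extension of Krein's type. Take a real $\lambda\neq0$ in the resolvent set of the perfect conductor operator, whose nonzero spectrum is discrete \cite[Chapter 4]{M03}. Then $A_{\min}-\lambda$ is bounded below. Its range is $\mathcal N^\perp$, where $\mathcal N=\ker(A_{\max}-\lambda)$ contains plane waves and so is infinite-dimensional.

Put $\Dc=H_0(\curl,\Om)^2+\mathcal N$. Then $A-\lambda$ is symmetric, with kernel $\mathcal N$ and range $\mathcal N^\perp$. Hence $A=A^*$, and $\lambda$ is an isolated point of $\sigma(A)$ that belongs to $\se(A)$. Let $B_\infty=\alpha I$. For $t>\alpha$ close to $\alpha$, the point $\lambda/t$ lies in $\rho(M_\infty)$. By Theorem \ref{t:opt} (ii), it is nevertheless a limit of eigenvalues of H-convergent structures.
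\end{ex}

\subsection{Boundary conditions with discrete spectra}

The trace $\n\times\E\in H^{-1/2}$ of $\E\in H(\curl,\Om)$ is defined by
\begin{equation}\label{e:Green}
\langle\n\times\E,\w\rangle=(\curl\E,\w)-(\E,\curl\w),\qquad \w\in H^1(\Om,\CC^3).
\end{equation}
The subspace $\Sb_B=\{u\in X:\Div(Bu)=0\}$ is the $X_B$-orthogonal complement of $\nabla H^1_0(\Om)^2$, and $M^B=M^B|_{\Sb_B}\oplus0$.

\begin{theorem}[compactness criterion]\label{t:trace}
Let $B\in\BB$. The operator $M^B|_{\Sb_B}$ has compact resolvent if and only if the trace map
\[
\Gamma:\Dc\to(H^{-1/2})^2,\qquad \Gamma\{\E,\H\}=\{\n\times\E,\n\times\H\},
\]
is compact. In this case $\Se[\BB]=\{0\}$, the number $\gamma=\inf\{\|Au\|:u\in\Dc,\ u\perp\ker A,\ \|u\|=1\}$ is positive, and no $M^{B'}$ with $B'\in\BB$ has spectrum in $\{0<|\om|<\gamma/\beta\}$.
\end{theorem}

Under condition \eqref{e:Z}, the map $\Gamma$ is bounded into $L^2_t(\pa\Om)^2$ \cite[Theorem 2.1]{EK24}, and therefore compact into $(H^{-1/2})^2$. Thus Theorems \ref{t:main} and \ref{t:trace} contain \cite[Theorems 2.2, 2.4, and 2.5]{EK24}.

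We turn to the Leontovich condition $\n\times\E=a\H_\Tan$. Assume that
\begin{equation}\label{e:a}
a\in L^2(\pa\Om)\text{ takes values in a closed sector }S\subset\{\re z\ge0\}\text{ with vertex $0$ and angle}<\pi .
\end{equation}
Write $a=\varsigma|a|$ with measurable $\varsigma$ such that $\varsigma\in S$ and $|\varsigma|=1$. Recall that $H^{1/2}(\pa\Om)\hookrightarrow L^4(\pa\Om)$. Let $V$ be the closure in $H(\curl,\Om)\oplus L^2_t(\pa\Om)$ of the pairs $\{\w,|a|^{1/2}\w_\Tan\}$ with $\w\in H^1(\Om,\CC^3)$. We interpret the boundary condition as
\[
\Dc_a=\bigl\{\{\E,\H\}\in H(\curl,\Om)^2:\ \n\times\E=\varsigma|a|^{1/2}\h\ \text{ for some $\h$ with }\{\H,\h\}\in V\bigr\}.
\]
For $a,1/a\in L^\infty$, this is the boundary condition of \cite{EK24}; see Section \ref{ss:bc}.

\begin{theorem}[singular and degenerate impedances]\label{t:Leo}
Suppose \eqref{e:a}. Then $\Dc_a$ is m-dissipative, and:
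\begin{itemize}
\item[(i)] $\Se[\BB]\subseteq-\ii S$, and the spectrum of every $M^B$ is discrete outside $-\ii S$.
\item[(ii)] If also $1/a\in L^2(\pa\Om)$, then $\Gamma$ is compact, and so $\Se[\BB]=\{0\}$.
\item[(iii)] If $\pa\Om$ contains a flat piece, there is a bounded $a>0$ such that $1/a\in L^p(\pa\Om)$ for all $p<2$ and $\Se[\BB]=-\ii[0,\infty)$.
\end{itemize}
\end{theorem}

\subsection{Applications to optimization and nonunique continuation}

For $\FF\subseteq\BB$, let $\Sigma[\FF]=\bigcup_{B\in\FF}\sigma(M^B)$ be the achievable set, and let $\overline\FF^{\mathrm H}$ be the H-closure of $\FF$.

\begin{corollary}[relaxation]\label{c:relax}
If $\Se[\BB]=\{0\}$, then $\Sigma[\overline\FF^{\mathrm H}]=\overline{\Sigma[\FF]}$ for every $\FF\subseteq\BB$. In particular, each continuous objective of $\om$ has the same infimum over the original and the relaxed family.
\end{corollary}

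For $0<\ep_1<\ep_2$, a \emph{two-phase structure} is given by a measurable set $\Om_2$ through
\begin{equation}\label{e:two}
\ve=\bigl(\ep_1+(\ep_2-\ep_1)\chi_{\Om_2}\bigr)I,\qquad\mu=I .
\end{equation}

\begin{theorem}[infinite quality factor]\label{t:Q}
For all $0<\ep_1<\ep_2$ there exists $\varrho>0$ with the following property. For every real $\om\ne0$, each ball of radius $\varrho/|\om|$ contains a measurable set $\Om_2$ such that \eqref{e:EP}, \eqref{e:two} has a nonzero solution $\{\E,\H\}\in H(\curl,\RR^3)^2$ with compact support in this ball.
\end{theorem}

If the ball lies in $\Om$, this solution satisfies every boundary condition. So all real $\om$ with large $|\om|$ are eigenvalues of two-phase structures, which settles (C). The factor $\mu=I$ can be rescaled to $\alpha I$. Hence the contrast threshold for nonunique continuation introduced in \cite[Remark 2.9]{EK24} is $\beta_{\min}(\alpha,\Om)=\alpha$.

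\begin{corollary}\label{c:cubes}
Assume that $\alpha\le\min(1,\ep_1)$, $\beta\ge\max(1,\ep_2)$, and $\Se[\BB]=\{0\}$. Let $\om\in\RR\setminus\{0\}$ be such that $\Om$ contains a ball of radius $\varrho/|\om|$. Then there are two-phase structures, each with $\Om_2$ a finite union of cubes, that have eigenvalues $\om_n\to\om$. Their quality factors tend to $\infty$.
\end{corollary}

\section{Technical tools}

\subsection{H-convergence and a compactness lemma}

The set $\BB$ is a compact metrizable space with respect to H-convergence, and convergence a.e.\ implies H-convergence \cite{MT78,A02}. We use the following result of Tartar; a proof is given in \cite[Proposition 2.3 and Appendix B]{EK24}.

\begin{prop}\label{p:T}
Let $B_n\Hcon B_\infty$ and $u_n\Weak u$ in $X$. If $\{\curl u_n\}$ and $\{\Div(B_nu_n)\}$ are precompact in $H^{-1}$, then $B_nu_n\Weak B_\infty u$.
\end{prop}

By the Helmholtz--Hodge decomposition \cite[Theorem 3.1]{EK24}, every $\D\in L^2(\Om,\CC^3)$ can be written as $\D=\nabla p+\mathbf k+\curl\w$. Here $p\in H^1_0(\Om)$ solves $\Delta p=\Div\D$, the field $\mathbf k$ lies in a fixed finite-dimensional space, and $\|\mathbf k\|+\|\w\|_{H^1}\lesssim\|\D\|$.

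\begin{lemma}\label{l:comp}
Let $\alpha I\le\ve_n\le\beta I$, let $\E_n\Weak0$ in $H(\curl,\Om)$, and let $\{\Div(\ve_n\E_n)\}$ be precompact in $H^{-1}$. Then $\E_n\to0$ in $L^2_{\mathrm{loc}}(\Om)$. If also $\n\times\E_n\to0$ in $H^{-1/2}$, then $\|\E_n\|\to0$.
\end{lemma}

\begin{proof}
We start with the second statement. Decompose $\ve_n\E_n=\nabla p_n+\mathbf k_n+\curl\w_n$. The sequences $\nabla p_n$, $\mathbf k_n$, $\w_n$ are precompact in $L^2$, and $\w_n$ is bounded in $H^1$. By \eqref{e:Green},
\[
(\E_n,\ve_n\E_n)=(\E_n,\nabla p_n+\mathbf k_n)+(\curl\E_n,\w_n)-\langle\n\times\E_n,\w_n\rangle\to0 .
\]
The first statement follows by applying the second one to $\phi\E_n$ with $\phi\in C_0^\infty(\Om)$.
\end{proof}

\subsection{Fredholm theory and singular sequences}\label{ss:F}

We need the following facts on a closed densely defined operator $T$ in a Hilbert space \cite[Section IX.1]{EE87}, \cite[Section IV.5]{Kato}. The operator $T$ has a finite-dimensional kernel and a closed range if and only if there are no unit vectors $u_n\Weak0$ with $Tu_n\to0$. It is Fredholm if and only if both $T$ and $T^*$ have this property. If $T-\om$ has this property for all $\om$ in a connected open set that meets $\rho(T)$, then $T-\om$ is Fredholm and $\sigma(T)$ is discrete in that set. Points of the discrete spectrum do not belong to $\se(T)$.

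We call $\{u_n\}$ \emph{singular for $\{B_n\}$ at $\om$} if $\|u_n\|=1$, $u_n\Weak0$, and
\begin{equation}\label{e:sing}
(A-\om B_n)u_n\to0\qquad\text{or}\qquad(A^*-\overline\om B_n)u_n\to0 .
\end{equation}
Thus $\om\in\se(M^B)$ if and only if the constant sequence $B_n=B$ has a singular sequence at $\om$. Since $\Div A_{\max}u=0$, we have the following observation:
\begin{equation}\label{e:obs}
\text{for bounded $u_n$ and $\om\ne0$, \eqref{e:sing} implies that $\curl u_n$ is bounded and $\Div(B_nu_n)\to0$ in $H^{-1}$.}
\end{equation}

\section{Proofs}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:opt}, convergence of spectra}

\begin{lemma}[gluing]\label{l:glue}
Let $\FF$ be decomposable.
\begin{itemize}
\item[(a)] If $B=B'$ near $\pa\Om$, then $\se(M^B)=\se(M^{B'})$.
\item[(b)] If a sequence $\{B_n\}\subseteq\FF$ has a singular sequence at $\om$, then $\om\in\Se$.
\item[(c)] The set $\Se$ is closed.
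\end{itemize}
\end{lemma}

\begin{proof}
The point $0$ lies in all these sets, so let $\om\ne0$. By \eqref{e:obs} and Lemma \ref{l:comp}, every singular sequence tends to $0$ in $L^2_{\mathrm{loc}}(\Om)$. This gives (a).

To prove (b), put $d(x)=\dist(x,\pa\Om)$ and $\de_1=1$. Given $\de_j$, choose $n_j>n_{j-1}$ such that the norm of $u_{n_j}$ over $\{d\ge\de_j\}$ is at most $1/j$. Then choose $\de_{j+1}\in(0,\de_j/2)$ such that its norm over $\{d<\de_{j+1}\}$ is at most $1/j$. The layers $L_j=\{\de_{j+1}\le d<\de_j\}$ are disjoint, and
\begin{equation}\label{e:layer}
\|u_{n_j}\|_{L^2(\Om\setminus L_j)}\le2/j .
\end{equation}
Put $B=B_{n_j}$ on $L_j$ for each $j$, and $B=B_1$ elsewhere. Then $B\in\FF$ and $(B-B_{n_j})u_{n_j}\to0$. Hence $\om\in\se(M^B)$.

To prove (c), let $\om_j\in\se(M^{B_j})$ and $\om_j\to\om$. Along a subsequence, the same alternative in \eqref{e:sing} occurs for all $j$. Fix an orthonormal basis of $X$. From the $j$th singular sequence, take an element whose residual and first $j$ coordinates are at most $1/j$ in size. These elements form a singular sequence for $\{B_j\}$ at $\om$, and (b) applies.
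\end{proof}

From now on $B_n\Hcon B_\infty$.

\begin{lemma}\label{l:cor}
The operators $J_n$ are uniformly bounded, and $\varphi_n\Weak0$ in $H^1_0(\Om)^2$ in \eqref{e:J}. Moreover:
\begin{itemize}
\item[(a)] If $u_n$ satisfies the hypotheses of Proposition \ref{p:T}, then $(u_n,J_nv)_n\to(u,v)_\infty$ for all $v\in X$, and
$\|u_n-J_nu\|_n^2=\|u_n\|_n^2-\|u\|_\infty^2+o(1)$.
\item[(b)] If $u_n\Rightarrow u$ and $v_n\Rightarrow v$, then $u_n\Weak u$, $B_nu_n\Weak B_\infty u$, $\Div(B_nu_n)\to\Div(B_\infty u)$ in $H^{-1}$, and $(u_n,v_n)_n\to(u,v)_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound follows from the Lax--Milgram lemma. Neither $\curl J_nv$ nor $\Div(B_nJ_nv)$ depends on $n$. So, if $\varphi_n\Weak\varphi$ along a subsequence, Proposition \ref{p:T} gives $B_nJ_nv\Weak B_\infty(v+\nabla\varphi)$. Then $\Div(B_\infty\nabla\varphi)=0$, and $\varphi=0$. In particular, the sequence $J_nv$ satisfies the hypotheses of Proposition \ref{p:T} with the limit $v$.

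In (a), we have $(u_n,J_nv)_n=(B_nu_n,v)-\langle\Div(B_nu_n),\varphi_n\rangle$. The last term tends to $0$ by precompactness, which proves the first claim. Applying it to the sequence $J_nu$, we get $(J_nu,J_nv)_n\to(u,v)_\infty$. The second claim and (b) follow.
\end{proof}

The next lemma holds with no compactness assumption on $\Dc$.

\begin{lemma}\label{l:res}
\begin{itemize}
\item[(a)] Let $u_n\in\Dc$, $u_n\Weak u$ in $X$, $\om_n\to\om\ne0$, and $(M_n-\om_n)u_n\Rightarrow v$. Then $u_n$ satisfies the hypotheses of Proposition \ref{p:T}, $u_n\Weak u$ in $\Dc$, and $(M_\infty-\om)u=v$.
\item[(b)] For every $v\in X$, one has $(M_n-\ii)^{-1}J_nv\Rightarrow(M_\infty-\ii)^{-1}v$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $v_n=(M_n-\om_n)u_n$. Then $Au_n=B_nv_n+\om_nB_nu_n$ is bounded, and $\om_n\Div(B_nu_n)=-\Div(B_nv_n)$ converges in $H^{-1}$. By Proposition \ref{p:T}, $Au_n\Weak B_\infty(v+\om u)$. It remains to note that the graph of $A$ is weakly closed.

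(b) The sequence $u_n=(M_n-\ii)^{-1}J_nv$ is bounded. By (a), it converges weakly in $\Dc$ to $u=(M_\infty-\ii)^{-1}v$. The quadratic form $\mathfrak q(u)=-\im(Au,u)$ is nonnegative and continuous on $\Dc$, hence weakly lower semicontinuous. By Lemma \ref{l:cor} (a),
\[
\|u_n\|_n^2+\mathfrak q(u_n)=-\im(J_nv,u_n)_n\ \longrightarrow\ -\im(v,u)_\infty=\|u\|_\infty^2+\mathfrak q(u).
\]
Therefore $\limsup\|u_n\|_n\le\|u\|_\infty$, and Lemma \ref{l:cor} (a) gives $u_n\Rightarrow u$.
\end{proof}

\begin{lemma}\label{l:reg}
Let $B_n\in\FF$ and $\om_n\to\om\notin\Se$. If $u_n\in\Dc$ is bounded in $X$ and $(M_n-\om_n)u_n\Rightarrow v$, then $u_n\Rightarrow u$ along a subsequence, where $(M_\infty-\om)u=v$.
\end{lemma}

\begin{proof}
Note that $\om\ne0$. Pass to a subsequence with $u_n\Weak u$. Then $(M_\infty-\om)u=v$ by Lemma \ref{l:res} (a). Put $\tilde u_n=(M_n-\ii)^{-1}J_n(M_\infty-\ii)u$. By Lemma \ref{l:res} (b), $\tilde u_n\Rightarrow u$, and hence
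\[
(M_n-\om_n)\tilde u_n=J_n(M_\infty-\ii)u+(\ii-\om_n)\tilde u_n\Rightarrow v .
\]
So $w_n=u_n-\tilde u_n$ satisfies $w_n\Weak0$ and $(A-\om B_n)w_n\to0$. If $\|w_n\|\not\to0$, a normalized subsequence is singular at $\om$, which contradicts Lemma \ref{l:glue} (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Statement (i) is Lemma \ref{l:reg} with $v=0$.

(ii) We claim that $A-\om B_n$ and its adjoint are bounded below, uniformly for $\om\in K$ and large $n$. Otherwise, along a subsequence, there are $\om\in K$ and unit vectors $u_n\Weak u$ satisfying \eqref{e:sing}. By \eqref{e:obs} and Proposition \ref{p:T}, either $(A-\om B_\infty)u=0$ or $(A^*-\overline\om B_\infty)u=0$. Since $\om\in\rho(M_\infty)$, we get $u=0$. Then $u_n$ is singular at $\om$, which contradicts Lemma \ref{l:glue} (b). The claim gives invertibility and the uniform bound. The convergence follows from Lemma \ref{l:reg}, applied to every subsequence.

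(iii) By (ii), $\pa G\subset\rho(M_n)$ for large $n$. By Section \ref{ss:F}, the spectra of these $M_n$ and of $M_\infty$ in $G$ consist of finitely many eigenvalues of finite algebraic multiplicity. Applying (ii) to annuli, we see that these eigenvalues converge to $\om_0$. Dominated convergence in the Riesz integral over $\pa G$ gives $\Pi_nJ_nv\Rightarrow\Pi_\infty v$. Hence $\Pi_nJ_n$ is injective on the $m$-dimensional space $\ran\Pi_\infty$ for large $n$. It remains to show that $\dim\ran\Pi_n\le m$ for large $n$.

Suppose that this fails along a subsequence. By Schur triangularization, there are $(\cdot,\cdot)_n$-orthonormal vectors $e_n^1,\dots,e_n^{m+1}\in\ran\Pi_n$ such that
\[
(M_n-\om_n^j)e_n^j=\sum_{l<j}c_n^{jl}e_n^l,\qquad \om_n^j\to\om_0 .
\]
The numbers $|c_n^{jl}|$ do not exceed the energy norm of $M_n\Pi_n=-\frac1{2\pi\ii}\oint_{\pa G}\om(M_n-\om)^{-1}d\om$, which is bounded by (ii). So we may assume that $c_n^{jl}\to c^{jl}$. Applying Lemma \ref{l:reg} for $j=1,\dots,m+1$ in turn, we obtain a subsequence with $e_n^j\Rightarrow e^j$ and $(M_\infty-\om_0)e^j=\sum_{l<j}c^{jl}e^l$. By Lemma \ref{l:cor} (b), these are $m+1$ orthonormal root vectors of $M_\infty$ at $\om_0$, a contradiction.
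\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}]
(i) Let $\om\in\se(M^B)$ with $B\in\FF$. Put $B_n=B$ on $\{d<1/n\}$ and $B_n=B_\infty$ elsewhere. Then $B_n\to B_\infty$ pointwise, and $\om\in\se(M_n)$ by Lemma \ref{l:glue} (a). Together with the constant sequence, this proves the inclusion $\supseteq$. The opposite inclusion follows from Theorem \ref{t:main} (ii).

(ii) Let $\om\in\se(M^B)\setminus\sigma(M_\infty)$, so that $\om\neq0$. Take a singular sequence for $B$ at $\om$ and layers $L_j$ satisfying \eqref{e:layer}. Put $B_j=B$ on $L_j$ and $B_j=B_\infty$ elsewhere. Then $B_j\to B_\infty$ pointwise and $(A-\om B_j)u_{n_j}\to0$. By selfadjointness, $\dist(\om,\sigma(M_j))\to0$. The set $\se(M_j)=\se(M_\infty)$ stays at a positive distance from $\om$. So, for large $j$, the nearest spectral point is an isolated eigenvalue of finite multiplicity.

In the formula for $\Se[\BB]$, the inclusion $\supseteq$ is obtained from $B=tI$. Conversely, let $u_n$ be singular for some $B$ at $\om\in\RR\setminus\{0\}$. Then
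\[
\limsup\bigl\|(A-\tfrac{\alpha+\beta}2\om)u_n\bigr\|\le\tfrac{\beta-\alpha}2|\om| .
\]
By the spectral theorem, $\se(A)$ meets the segment $\om[\alpha,\beta]$.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{c:iff} and \ref{c:relax}]
The equivalence (a)$\Leftrightarrow$(b) follows from Section \ref{ss:F}, since $\CC\setminus\{0\}$ is connected. Theorem \ref{t:main} (ii)--(iii) gives (c) from (a) and (b). Constant sequences show that (c) implies (a).

In Corollary \ref{c:relax}, the point $0$ belongs to both sides if $\FF\neq\varnothing$. The inclusion $\subseteq$ follows from Theorem \ref{t:main} (iii), applied in $\BB$. The inclusion $\supseteq$ follows from the H-compactness of $\BB$ and Theorem \ref{t:main} (ii).
\end{proof}

\subsection{Proofs of Theorems \ref{t:trace} and \ref{t:Leo}, discreteness of spectra}\label{ss:bc}

\begin{proof}[Proof of Theorem \ref{t:trace}]
The resolvent of $M^B|_{\Sb_B}$ is compact if and only if every weakly null sequence in $\Dc\cap\Sb_B$ tends to $0$ in $X$. If $\Gamma$ is compact, this holds by Lemma \ref{l:comp}.

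Conversely, let the resolvent be compact and let $u_n=\{\E_n,\H_n\}\Weak0$ in $\Dc$. The projection onto $\Sb_B$ changes neither $Au_n$ nor $\Gamma u_n$, so we may assume $u_n\in\Sb_B$. Then $\|u_n\|\to0$. By \eqref{e:Green} and the Rellich theorem,
\[
\|\n\times\E_n\|_{H^{-1/2}}\lesssim\|\E_n\|+\sup_{\|\w\|_{H^1}\le1}|(\curl\E_n,\w)|\to0 ,
\]
and the same holds for $\H_n$. Hence $\Gamma$ is compact.

The criterion does not involve $B$. So, when it holds, $\Se[\BB]=\{0\}$. Moreover, $\ran A$ is closed, that is, $\gamma>0$. For any $B\in\BB$, m-dissipativity gives $\ker(M^B)^*=\ker M^B=\ker A$, so this subspace reduces $M^B$. If $u\in\Dc$ is $X_B$-orthogonal to it, then
\[
\|u\|_B\le\beta^{1/2}\dist_X(u,\ker A)\le\beta^{1/2}\gamma^{-1}\|Au\|\le\beta\gamma^{-1}\|M^Bu\|_B .
\]
The part of $M^B$ in this orthogonal complement has dense range. Therefore its inverse has norm at most $\beta/\gamma$.
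\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Leo}]
\emph{Step 1. M-dissipativity.} Clearly $H_0(\curl,\Om)^2\subseteq\Dc_a$. For $u=\{\E,\H\}\in\Dc_a$, density gives
\begin{equation}\label{e:Ga}
(\curl\E,\w)-(\E,\curl\w)=(\varsigma\h,\mathbf g),\qquad\{\w,\mathbf g\}\in V .
\end{equation}
Taking $\{\w,\mathbf g\}=\{\H,\h\}$, we obtain $\im(Au,u)=-\re(\varsigma\h,\h)\le0$. Let $\theta_0\in(-\pi/2,\pi/2)$ be the argument of the bisector of $S$. Then $\re(\ee^{-\ii\theta_0}\varsigma)\ge c>0$. Hence $c\|\h\|^2\le\|\E\|_{H(\curl)}\|\H\|_{H(\curl)}$, and $\h$ is a bounded linear function of $u\in\Dc_a$.

For $\{\mathbf f_1,\mathbf f_2\}\in X$, consider in $V$ the problem
\[
(\H,\w)+(\curl\H,\curl\w)+(\varsigma\h,\mathbf g)=(\mathbf f_1,\curl\w)-(\mathbf f_2,\w),\qquad\{\w,\mathbf g\}\in V .
\]
The form on the left becomes coercive after multiplication by $\ee^{-\ii\theta_0}$, so there is a solution $\{\H,\h\}$. Put $\E=\curl\H-\mathbf f_1$. Compactly supported $\w$ give $\curl\E=-\H-\mathbf f_2$, and general $\w$ then give \eqref{e:Ga}. Thus $u\in\Dc_a$ and $(A-\ii)u=\ii\{\mathbf f_1,\mathbf f_2\}$.

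\emph{Step 2. Statement (ii).} Multiplication by $f\in L^4(\pa\Om)$ maps $L^2$ to $L^{4/3}\hookrightarrow H^{-1/2}$ with norm $\lesssim\|f\|_{L^4}$. As an operator into $H^{-1/2}$, it is compact for bounded $f$, and by approximation for all $f\in L^4$. Hence $u\mapsto\n\times\E=\varsigma|a|^{1/2}\h$ is compact.

If $1/a\in L^2$, a passage to the limit in the definition of $V$ gives $\n\times\H=|a|^{-1/2}\n\times\h$. So $u\mapsto\n\times\H$ is compact too. If $a,1/a\in L^\infty$, the same identity shows that $\Dc_a$ is contained in the boundary condition of \cite{EK24}. Both are m-dissipative, so they coincide.

\emph{Step 3. Statement (i).} Let $\om\ne0$, and let unit vectors $u_n=\{\E_n,\H_n\}\Weak0$ satisfy $(A-\om B)u_n\to0$. By \eqref{e:obs}, Step 2, and Lemma \ref{l:comp}, $\|\E_n\|\to0$. So $\|\H_n\|\to1$, and \eqref{e:Ga} gives
\[
\ii\om(\mu\H_n,\H_n)+o(1)=(\varsigma\h_n,\h_n)\in S .
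\]
Hence $\om\in-\ii S$. The complement of $-\ii S$ is connected and contains the upper half-plane, so Section \ref{ss:F} applies.

\emph{Step 4. Statement (iii).} Near the flat piece, let $\Om$ coincide with $\{x_3>0\}$. Choose in this piece disjoint discs with centers $x^j$ and radii $r_j=c2^{-j}$, where $c$ is small. Put $a=a_j:=r_j/j$ on the $j$th disc and $a=1$ elsewhere. Then $1/a\in L^p$ for $p<2$, since $\sum r_j^{2-p}j^p<\infty$.

Fix $\kappa>0$ and a function $\chi\in C_0^\infty(\{|x|<1\})$ with $\chi(0)=1$. With $e_3=(0,0,1)$, put
\[
p_j=\chi\Bigl(\frac{x-x^j}{r_j}\Bigr)\ee^{\kappa(\ii x_1-x_3)/a_j},\qquad\H_j=\nabla p_j,\qquad\E_j=a_j\,e_3\times\nabla p_j .
\]
These smooth fields satisfy $\n\times\E_j=a(\H_j)_\Tan$, $\curl\H_j=0$, and $\|\E_j\|\le a_j\|\H_j\|$. Furthermore, $\curl\E_j=a_j(e_3\Delta p_j-\pa_3\nabla p_j)$. This equals $\kappa\H_j$ up to terms containing derivatives of $\chi$, whose norms are $O(a_j/r_j)\|\H_j\|=O(1/j)\|\H_j\|$. The supports shrink, so normalization yields a singular sequence for $A$ at $-\ii\kappa$. Thus $-\ii[0,\infty)\subseteq\se(M^{\alpha I})$, and (i) gives the equality.
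\end{proof}

\subsection{Proof of Theorem \ref{t:Q}, compactly supported eigenfields}

All fields in this subsection are real, except for the final $\H$. We call $\E$ \emph{regular} if it has compact support in $\RR^3$ and $\E$, $\curl\E$, $\curl^2\E:=\curl\curl\E$ are continuous. The derivatives are understood in the sense of distributions.

\begin{prop}\label{p:small}
For every $\eta>0$ there is a regular field $\E\not\equiv0$ such that $|\curl^2\E-\E|\le\eta|\E|$ everywhere.
\end{prop}

\begin{proof}
The field will be supported in a toroidal shell. We first choose a small $\de>0$, then $m$ and $L$, and finally a large $N$. The constants in $O(\cdot)$, $\lesssim$, and $\asymp$ are absolute.

\emph{Step 1. Profiles.} Let $q=1+\de$. Take an integer $m\ge2\de^{-2}$, so that $m\log q\ge1/\de$, and put $T=m/\de$. For $|t|<T$, define $\Theta$, $\lambda$, and $s\ge0$ by
\[
\Theta=(1-|t|/T)^m,\qquad\lambda=\frac m{T-|t|}=\de q^{s}.
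\]
For $t>0$ we have $\Theta'=-\lambda\Theta$, $\lambda'=\lambda^2/m$, $s'=O(\de)\lambda$, and $s''=O(\de)\lambda^2$.

Choose $L\in\NN$ and $k_j\in L^{-1}\NN$, $j\ge0$, such that
\[
\kappa_j:=(k_j^2-1)^{1/2}\in[\de q^j,\de q^{j+1}].
\]
This is possible because the lengths of the admissible intervals for $k_j$ are bounded below. Fix, independently of $\de$, a function $w\in C_0^\infty(-\frac34,\frac34)$ with $0\le w\le1$ and $w=1$ on $[-\frac12,\frac12]$. Put
\[
w_j=w(s-j),\qquad U_j=\sgn(t)\,\Theta w_j\qquad(t\neq0).
\]
Call $j$ \emph{active} at $t$ if $|s-j|<3/4$. There is one active index or two consecutive ones, and at least one of them has $w_j=1$. For active $j$ we have $\lambda/\kappa_j=1+O(\de)$, and therefore
\begin{equation}\label{e:U}
U_j'=-\kappa_j\Theta\,(w_j+O(\de)),\qquad U_j''=\kappa_j^2\,(U_j+O(\de)\Theta).
\end{equation}

\emph{Step 2. The shell.} Let $\xi\in\RR/2\pi NL\mathbb Z$, $\zeta\in\RR/2\pi N^2L\mathbb Z$, and $|t|\le T$. Put $\tau=\operatorname{arsinh}N+t/(NL)$ and $\vartheta=\xi/(NL)$. For large $N$, the toroidal coordinates
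\[
x_1+\ii x_2=\frac{N^2L\sinh\tau}{\cosh\tau-\cos\vartheta}\,\ee^{\ii\zeta/(N^2L)},\qquad x_3=\frac{N^2L\sin\vartheta}{\cosh\tau-\cos\vartheta}
\]
embed this shell into $\RR^3$. The Euclidean metric becomes $F^2g_0$, where
\[
g_0=d\xi^2+b(t)^2d\zeta^2+dt^2,\qquad b=\frac{\sinh\tau}N,\qquad F=\frac N{\cosh\tau-\cos\vartheta}.
\]
As $N\to\infty$, the functions $b$ and $F$ tend to $1$ and their first derivatives tend to $0$, uniformly on the shell. We treat fields as $1$-forms. Let $\curl_0=*_0d$ and $|\cdot|_0$ refer to $g_0$. Then
\begin{equation}\label{e:conf}
\curl^2\E=F^{-2}\bigl(\curl_0^2\E-*_0(d\log F\wedge\curl_0\E)\bigr).
\end{equation}

\emph{Step 3. Exchange of modes.} Put $(\xi_j,h_j,\tilde h_j)=(\xi,1,b)$ for even $j$, and $(\xi_j,h_j,\tilde h_j)=(\zeta,b,1)$ for odd $j$. The functions $S_j=\sin k_j\xi_j$ and $C_j=\cos k_j\xi_j$ are well defined on the shell. For arbitrary $U(t)$ and $P(t)$, with $R=k_jP-U'$, the form $\mathcal E=-US_j\,d\xi_j+PC_j\,dt$ satisfies
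\begin{equation}\label{e:mode}
d\mathcal E=RS_j\,dt\wedge d\xi_j,\qquad
\curl_0^2\mathcal E=-\frac{h_j}{\tilde h_j}\Bigl(\frac{\tilde h_j}{h_j}R\Bigr)'S_j\,d\xi_j+\frac{k_j}{h_j^2}RC_j\,dt .
\end{equation}
Let $\mathcal E_j$ be this form with $U=U_j$ and $P=P_j$, where
\[
P_j=k_jh_j^{-2}R_j,\qquad R_j=\frac{U_j'}{k_j^2h_j^{-2}-1}.
\]
Then $R=R_j$, and the $dt$-component of $\curl_0^2\mathcal E_j-\mathcal E_j$ vanishes identically.

Note that $k_j^2/\kappa_j^2\le1+\de^{-2}$. So, as $N\to\infty$, the function $(k_j^2h_j^{-2}-1)/\kappa_j^2$ tends to $1$ in $C^1[-T,T]$, uniformly in $j$. For large $N$ and active $j$, formulas \eqref{e:U} and \eqref{e:mode} therefore give
\begin{equation}\label{e:res}
P_j=-\frac{k_j}{\kappa_j}\Theta\,(w_j+O(\de)),\quad
|\curl_0^2\mathcal E_j-\mathcal E_j|_0\lesssim\de\,\Theta|S_j|,\quad
|\curl_0\mathcal E_j|_0\lesssim\de^{-1}\Theta|S_j| .
\end{equation}

Put $\E=\sum_j\mathcal E_j$ for $0<|t|<T$. We claim that
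\begin{equation}\label{e:key}
\Theta|S_j|\lesssim|\E|_0\qquad\text{for every active }j .
\end{equation}
The $d\xi_j$-component of $\E$ is $-U_jS_j$, because two active indices have different parity. This proves \eqref{e:key} if $w_j\ge1/10$. Otherwise, the other active index $l$ has $w_l=1$. The numbers $k_j/\kappa_j$ and $k_l/\kappa_l$ exceed $1$, and their ratio is $1+O(\de)$. Hence $|P_l|\ge\Theta/2$ and $|P_j|\le|P_l|/4$. If $|C_l|\ge1/2$, the $dt$-component of $\E$ has modulus at least $\Theta/8$. If $|C_l|<1/2$, the $d\xi_l$-component has modulus at least $\Theta/2$. This proves \eqref{e:key}. Together with \eqref{e:res}, it gives
\begin{equation}\label{e:goal}
|\curl_0^2\E-\E|_0\lesssim\de|\E|_0,\qquad|\curl_0\E|_0\lesssim\de^{-1}|\E|_0 .
\end{equation}

\emph{Step 4. The central layer.} We now remove the jump at $t=0$. For $|\de t|\le2$ we have $s\le3\de$, so only $j=0$ is active, and $w_0=1$. There $|U_0|\asymp1$ and $-P_0\asymp1/\de$. Each of the first two differentiations in $t\neq0$ gains a factor $\de$. In this layer we redefine
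\begin{gather*}
\E=-US_0\,d\xi+\Psi S_0\,d\zeta+PC_0\,dt,\\
U=(1-w(\de t))U_0,\qquad P=(1-w(\de t))P_0-\de^{-1}w(\de t),\qquad\Psi=\de^{-1}w(\de t/2).
\end{gather*}
This form is smooth, does not depend on $N$, and agrees with $\mathcal E_0$ for $|\de t|\ge3/2$. If $b$ is replaced by $1$, the components of $\curl_0^2\E-\E$ are
\[
(U-k_0P'+U'')S_0,\qquad(\kappa_0^2\Psi-\Psi'')S_0,\qquad(\kappa_0^2P-k_0U')C_0 .
\]
For $|\de t|\le1$ they are $O(1)$. There $\Psi=1/\de$ and $-P\asymp1/\de$, so $|\E|_0\gtrsim1/\de$. For $1\le|\de t|\le2$ we have $U=U_0$ and $P=P_0$. Then the three components are $O(\de)$, $O(\de)$, and $0$, while $|\E|_0\gtrsim1$. In both cases $|\curl_0\E|_0\lesssim1/\de$. Since $|\E|_0$ is bounded below and $b\to1$ in $C^1$, the estimates \eqref{e:goal} hold in the central layer for large $N$.

\emph{Step 5. Conclusion.} By \eqref{e:conf} and \eqref{e:goal}, $|\curl^2\E-\E|\lesssim\de|\E|$ for large $N$. The ratio of the two sides is the same in the metrics $g_0$ and $F^2g_0$. The field $\E$ is smooth for $|t|<T$, and $|\E|_0\lesssim\Theta/\de$. Hence $\E$, $\curl\E$, and $\curl^2\E$ tend uniformly to $0$ as $|t|\to T$. Integrating by parts over $\{|t|<T'\}$ and letting $T'\to T$, we see that the extension of $\E$ by zero is regular.
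\end{proof}

We now pass to two isotropic phases. For a field $\E$, put
\[
\D=\curl^2\E,\qquad W=(\y,\z)=(\D-\ep_1\E,\ \ep_2\E-\D),\qquad\Lambda=\min(|\y|,|\z|).
\]
Then $(\ep_2-\ep_1)\E=\y+\z$ and $(\ep_2-\ep_1)\D=\ep_2\y+\ep_1\z$. Our aim is a nonzero field with $\Lambda=0$ a.e. Consider the open set
\[
\Uc=\bigl\{(\y,\z)\in\RR^3\times\RR^3:\ (\ep_1+\ep_2)\,\y\cdot\z>2\sqrt{\ep_1\ep_2}\,|\y||\z|\bigr\}.
\]
It is invariant under multiplication of $\y$ and $\z$ by independent positive factors. Let $\Xc$ be the set of regular fields with $W(x)\in\Uc\cup\{0\}$ for all $x$. For $\E\in\Xc$ we have $\y\cdot\z\ge0$, and so
\begin{equation}\label{e:en}
\ep_1\|W\|^2\le(\ep_2-\ep_1)^2(\E,\D)=(\ep_2-\ep_1)^2\|\curl\E\|^2 .
\end{equation}

\begin{lemma}\label{l:osc}
For each $\E\in\Xc$ there are $\E^\nu\in\Xc$, supported in $\operatorname{supp}\E$, such that, in $L^2$ as $\nu\to\infty$,
\[
\curl\E^\nu\to\curl\E,\qquad W^\nu\Weak W,\qquad\liminf\|W^\nu-W\|^2\ge2^{-7}\|\Lambda\|^2 .
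\]
\end{lemma}

\begin{proof}
Let $W(x_0)=(\y,\z)\in\Uc$. By the definition of $\Uc$, the polynomial
\[
(\y-\theta\z)\cdot(\ep_2\y-\ep_1\theta\z)=\ep_2|\y|^2-\theta(\ep_1+\ep_2)\,\y\cdot\z+\ep_1\theta^2|\z|^2
\]
has a root $\theta>0$. Put $\widehat W=(\y,-\theta\z)/(2\max(1,\theta))$. Then $|\widehat W|\ge\Lambda(x_0)/2>0$, and the segment $W(x_0)+[-1,1]\widehat W$ lies in $\Uc$. The vectors $\widehat\E$ and $\widehat\D$ that correspond to $\widehat W$ are orthogonal. Choose a unit vector $e\perp\widehat\D$ with $\widehat\E=|\widehat\E|e$.

On every sufficiently small closed ball $\mathcal B$ centered at $x_0$, we have $\Lambda\le2\Lambda(x_0)$ and $W(x)+[-1,1]\widehat W\subset\Uc$. Take $\chi\in C_0^\infty(\operatorname{int}\mathcal B)$ with $0\le\chi\le1$ and $\|\chi\|^2\ge|\mathcal B|/2$. Add to $\E$ the field
\[
\nabla\bigl(\nu^{-1}|\widehat\E|\,\chi\sin(\nu e\cdot x)\bigr)+\nu^{-2}\widehat\D\,\chi\cos(\nu e\cdot x).
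\]
Uniformly in $x$, this changes $\curl\E$ by $O(1/\nu)$, and it changes $W$ by $\widehat W\chi\cos(\nu e\cdot x)+O(1/\nu)$. For large $\nu$, the new values of $W$ on $\mathcal B$ stay in $\Uc$, by compactness. The squared norm of the change of $W$ tends to $\frac12|\widehat W|^2\|\chi\|^2\ge2^{-6}\int_{\mathcal B}\Lambda^2$.

By the Vitali covering theorem, finitely many disjoint balls of this kind carry half of $\int\Lambda^2$. We make the modification in all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Q}]
Put $c=(\ep_1+\ep_2)/2$ and $\E_0(x)=\E(\sqrt c\,x)$, with $\E$ from Proposition \ref{p:small}. Then both $\y_0$ and $\z_0$ differ from $\frac12(\ep_2-\ep_1)\E_0$ by at most $c\eta|\E_0|$. Since $\ep_1+\ep_2>2\sqrt{\ep_1\ep_2}$, we have $\E_0\in\Xc$ for small $\eta$. By \eqref{e:en}, $\curl\E_0\not\equiv0$.

Using Lemma \ref{l:osc}, choose successively $\E_{n+1}\in\Xc$, supported in $\operatorname{supp}\E_0$, such that
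\begin{gather*}
\|\curl(\E_{n+1}-\E_n)\|\le2^{-n-2}\|\curl\E_0\|,\qquad\|W_{n+1}-W_n\|^2\ge2^{-8}\|\Lambda_n\|^2,\\
|(W_{n+1}-W_n,W_l)|\le2^{-n}\qquad\text{for all }l\le n .
\end{gather*}
By \eqref{e:en}, the norms $\|W_n\|$ are bounded. For $n>l$ we have $|(W_n-W_l,W_l)|\le2^{1-l}$, whence
\[
0\le\|W_n-W_l\|^2\le\|W_n\|^2-\|W_l\|^2+2^{2-l}.
\]
It follows first that $\|W_n\|$ converges, and then that $W_n$ is a Cauchy sequence. Consequently $\|\Lambda_n\|\to0$, and $\E_n$, $\curl\E_n$, $\curl^2\E_n$ converge in $L^2$.

The limit $\E$ has compact support and satisfies $\|\curl\E\|\ge\frac12\|\curl\E_0\|>0$. At almost every point, $\y=0$ or $\z=0$. So $\curl^2\E=\ve\E$, where $\ve$ is given by \eqref{e:two} with $\Om_2=\{\y\ne0\}$. The pair $\{\E,-\ii\curl\E\}$ solves \eqref{e:EP} with $\om=1$. Let $\varrho$ be the radius of an open ball that contains $\operatorname{supp}\E_0$. The substitution $x\mapsto\om x$ and a translation complete the proof.
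\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cubes}]
Take the structure of Theorem \ref{t:Q}, and approximate $\Om_2$ by finite unions of cubes so that the indicator functions converge a.e. The structures then H-converge, and Theorem \ref{t:main} (iii) applies at $\om$.
\end{proof}

\section{Discussion and further remarks}

\subsection{Other cases with a known exceptional set}

Suppose that the materials are prescribed in a fixed neighbourhood of $\pa\Om$. By Lemma \ref{l:glue} (a), the exceptional set is then just $\se(M_\infty)$. So, for every m-dissipative boundary condition, all discrete eigenvalues of $M_\infty$ are approximated with their multiplicities, and there are no spurious limits.

The perfect conductor condition is not covered by Theorem \ref{t:trace}, because the kernel of $M^B|_{\Sb_B}$ is infinite-dimensional. However, $\Se[\BB]=\{0\}$ holds whenever $\Dc\cap(\ker A)^\perp$ is compactly embedded in $X$, as it is in that case. Indeed, let $\om\ne0$, $u_n\Weak0$, and $(A-\om B)u_n\to0$. Denote by $u_n^\perp$ the projection of $u_n$ onto $(\ker A)^\perp$, which contains $\ran A$. Then $\om(Bu_n,u_n)=(Au_n,u_n^\perp)+o(1)\to0$, and Section \ref{ss:F} applies.

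\subsection{What is not settled}

Theorem \ref{t:trace} characterizes the compactness of the resolvent. For selfadjoint boundary conditions, this is equivalent to the discreteness of $\sigma(M^B|_{\Sb_B})$. We do not describe the nonselfadjoint conditions whose spectrum is discrete while the resolvent is not compact. We also make no claim about the approximation of isolated eigenvalues of $M_\infty$ that lie in $\Se$.

The set $\Om_2$ of Theorem \ref{t:Q} is only shown to be measurable. By \cite{BCT12}, it cannot be a finite union of Lipschitz domains with a Lipschitz complement. The radius $\varrho$ given by the proof is very large for small contrast. By the eigenvalue-free disc of Theorem \ref{t:trace}, the ball cannot be replaced by an arbitrarily small one, but its optimal radius remains unknown.

\end{document}
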